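# Wobbling Topological Compactons

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that a topological kink of strictly finite size can vibrate forever without radiating. For every symmetric potential that is analytic between its two ground states and has nonzero slope at them, there are uncountably many exact time-periodic compact kinks arbitrarily close to the static one. Consequently none of these static compactons is asymptotically stable. The result applies to the continuum chain of pendulums with rigid stops, for every position of the stops.

## 1 Introduction

An excited kink usually loses its extra energy. Its internal vibration couples to waves in the surrounding vacuum, and these carry the energy away. For small odd perturbations of the $\phi^4$ kink this relaxation is a theorem [1]. The integrable sine-Gordon model is the classical exception, with an exact wobbling kink [2].

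Here we consider potentials whose slope does not vanish at the ground states. Arodź [3] showed that their kinks are compactons: the field reaches the ground state at a finite distance. He also realized them in a chain of pendulums moving between two rods, a system studied further in [4].

Exact time-periodic compact solutions were later found in the signum-Gordon model [5, 6], but they carry no topological charge. For the compact kink, the linear internal modes are known [7, 8]. Hahne and Klimas [9] studied the nonlinear vibrations numerically and with collective coordinates. In their simulations a stretched or shrunken kink vibrates and emits small oscillons. To our knowledge, no exact time-periodic compact kink has been constructed, other than the static one.

We construct such solutions for the whole class of potentials, with no genericity assumption. The difficulty is that the edge of the kink is a free boundary. Its motion makes the problem quasilinear, and the infinitely many internal modes produce small divisors. At high frequency, the steepening of waves by the moving edge can balance the weak dispersion inside the kink. We show that this dispersion never vanishes and that the balance continues to an exact solution.

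Several tools are borrowed. Conformal coordinates which straighten a moving wall, and the associated circle map, come from the theory of vibrating cavities [10, 11]. Badly approximable frequencies were used to simplify small divisor problems by Bambusi [12]. We also use a "good unknown" in the sense of Alinhac [13], and Newton's method with an approximate inverse, as in Zehnder [14].

Related existence results concern standing water waves [15], quasilinear Klein–Gordon equations with fixed ends [16], and periodic domains for an elliptic overdetermined problem [17]. None of them covers the present problem, and our proof does not rely on them.

Section 2 describes the wobbling compacton and states the theorem. Sections 3 and 4 prove it. The mechanical system is discussed in Section 5, and Section 6 collects remarks.

## 2 The wobbling compacton

The Lagrangian is
$$L=\tfrac12(\partial_\tau\phi)^2-\tfrac12(\partial_\xi\phi)^2-V(\phi).$$
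We assume that on $[-\phi_0,\phi_0]$ the potential is the restriction of an even real-analytic function, also denoted by $V$, and that
$$V(\phi)>V(\phi_0)\quad\text{for }|\phi|<\phi_0,\qquad F:=-V'(\phi_0)>0 .$$
Outside this interval the potential may be infinite, as in [3], or may have V-shaped minima at $\pm\phi_0$, as in [8, 9]. In either case we seek fields of class $C^{1,1}$ which satisfy, almost everywhere,
$$\phi_{\tau\tau}-\phi_{\xi\xi}+V'(\phi)\,\mathbf 1_{\{|\phi|<\phi_0\}}=0,\qquad |\phi|\le\phi_0 .\tag{1}$$

Let $\Phi$ solve $\Phi''=V'(\Phi)$ with $\Phi(0)=0$ and $\Phi'(0)=\sqrt{2(V(0)-V(\phi_0))}$. It increases to $\phi_0$ at a finite point $\xi_0$, where $\Phi'=0$ and $\Phi''=-F$. It is analytic in a complex neighbourhood of $[0,\xi_0]$. The static compacton $\phi_K$ equals $\Phi$ for $|\xi|\le\xi_0$ and $\pm\phi_0$ for $\pm\xi\ge\xi_0$.

### 2.1 Dispersion inside the kink

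Put $q(\xi)=V''(\Phi(\xi))$, and define the WKB coefficients by
$$A_0=1,\qquad 2A_{j+1}'=qA_j-A_j'',\qquad A_{j+1}(0)=0 .\tag{2}$$

**Lemma 1.** *The numbers $A_1(\xi_0)$ and $A_3(\xi_0)$ cannot both vanish.*

*Proof.* We have $A_1=\frac12\int_0^\xi q$ and $A_2=\frac12A_1^2-\frac14(q-q(0))$. The derivative $q'=V'''(\Phi)\Phi'$ vanishes at $0$ and at $\xi_0$. Suppose that $A_1(\xi_0)=0$. Then $A_2'=\frac12qA_1-\frac14q'$ also vanishes at both points, and
$$A_3(\xi_0)=\frac12\int_0^{\xi_0}qA_2\,d\xi=-\frac18\int_0^{\xi_0}q^2\,d\xi .$$
If this were zero, we would have $V''\equiv0$, and hence $V'(\phi_0)=V'(0)=0$. ∎

Set $r=1$ if $A_1(\xi_0)\neq0$, and $r=3$ otherwise. Define
$$a=A_r(\xi_0)\ne0,\qquad \nu_0=(-1)^{(r-1)/2}a .$$

### 2.2 The profile of the edge

For a $2\pi$-periodic function $f$, let $\langle f\rangle$ be its mean and let $\Pi f=f-\langle f\rangle$. On functions of zero mean, $\partial^{-1}$ denotes the primitive of zero mean.

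A *profile* consists of a real number $v$ and an even, real-analytic, $2\pi$-periodic function $\Sigma(y)$. We require that $\langle\Sigma\rangle=0$, that $\langle\Sigma\cos y\rangle\neq0$, that $v+\Sigma$ has no zeros, and that
$$v\Sigma+\tfrac12\Pi\,\Sigma^2+a\,\partial^{-r-1}\Sigma=0 .\tag{3}$$
For $r=1$ this is the travelling wave equation of the reduced Ostrovsky equation [18]. To a profile we attach the number
$$\nu_*=\big\langle (v+\Sigma)^{-1}\big\rangle^{-1}\neq0 .\tag{4}$$

Let $\zeta$ be a smooth even function of zero mean and $\dot v$ a number. The profile is *nondegenerate* if the system
$$\Pi\big((v+\Sigma)\zeta\big)+a\,\partial^{-r-1}\zeta+\dot v\,\Sigma=0,\qquad \big\langle(\zeta+\dot v)(v+\Sigma)^{-2}\big\rangle=0\tag{5}$$
has only the solution $\zeta=0$, $\dot v=0$. This system is the linearization of (3) at fixed $\nu_*$.

**Lemma 2.** *For every sufficiently small $\eta>0$ there is a nondegenerate profile with $\Sigma=\nu_0\eta\cos y+O(\eta^2)$.*

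*Proof.* We use the Crandall–Rabinowitz rescaling. Write $\Sigma=\nu_0\eta(\cos y+W)$ and $v=\nu_0\hat v$, where $W$ contains only the harmonics $\cos ly$ with $l\ge2$. Let $\mathcal T\cos ly=l^{-r-1}\cos ly$. Then (3) becomes
$$(\hat v-\mathcal T)(\cos y+W)+\tfrac{\eta}{2}\Pi(\cos y+W)^2=0 .$$
At $\eta=0$, $W=0$, $\hat v=1$, the derivative with respect to $(W,\hat v)$ is $(\dot W,\dot{\hat v})\mapsto(1-\mathcal T)\dot W+\dot{\hat v}\cos y$. It is invertible in the norms $\sum|f_l|e^{|l|}$ and $\sum|f_l|$.

The implicit function theorem gives a branch of analytic solutions, depending analytically on $\eta$. Comparison of the first two harmonics yields
$$W=-\frac{\eta\cos2y}{4(1-2^{-r-1})}+O(\eta^2),\qquad \hat v=1+\frac{\eta^2}{8(1-2^{-r-1})}+O(\eta^3).$$
By (4), $\nu_*/\nu_0=\hat v-\eta^2/2+O(\eta^3)$. Thus
$$\frac{\nu_*}{\nu_0}=1-\frac{\eta^2}{3}+O(\eta^3)\quad(r=1),\qquad \frac{\nu_*}{\nu_0}=1-\frac{11\eta^2}{30}+O(\eta^3)\quad(r=3).$$

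For small $\eta>0$, the map $(\eta,W,\hat v)\mapsto(\Sigma,v)$ is a local change of coordinates, and the derivative with respect to $(W,\hat v)$ remains invertible. Every solution of the first equation in (5) is therefore a multiple of the tangent to the branch. Since $d\nu_*/d\eta\ne0$, the second equation forces this multiple to vanish. ∎

### 2.3 The main result

**Theorem.** *Let $V$ be as above and let $(\Sigma,v)$ be a nondegenerate profile. There is $\delta>0$ with the following property. For an integer $k\geq1$ and a real $\beta$ with $0<|\beta|<1$, put*
$$h=\frac{\xi_0}{k\pi+\beta},\qquad \nu=\frac{\beta}{h^r},\qquad d=h+|\nu-\nu_*| .$$
*Suppose that*
$$d\le\delta,\qquad |\sin l\beta|\ge\frac{|\beta|}{\delta\,l}\quad\text{for all integers } l\ge\frac1{|\beta|}.\tag{6}$$
*Then Eq. (1) has a solution $\phi\in C^{1,1}(\mathbb R^2)$ with these properties.*

1. *It is odd in $\xi$, even in $\tau$, and periodic in $\tau$ with least period $2\pi/\omega$, where $\omega\xi_0=k\pi+h^r(v+O(d))$.*
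2. *There is a real-analytic function $b(\tau)$ with $|b'|<1$ such that $\phi=\pm\phi_0$ for $\pm\xi\ge b(\tau)$. For $|\xi|<b(\tau)$ the field is of class $C^2$ and $\phi_\xi>0$.*
3. *Uniformly in $\tau$,*
$$b(\tau)=\xi_0+h^{r+1}\big(\Sigma(\omega\tau-k\pi)+O(d)\big),\qquad \|\phi-\phi_K\|_{W^{1,\infty}(\mathbb R^2)}=O(h^{r+1}).$$

*The constants in $O(\cdot)$ depend only on $V$ and the profile. Different pairs $(k,\beta)$ give different solutions. For every sufficiently large $k$, condition (6) holds for uncountably many $\beta$.*

The frequency $\omega$ is close to that of the $k$-th odd internal mode.

The last assertion of the Theorem is elementary, and we prove it here. We may assume that $\delta\le|\nu_*|/2$. On the set where $|\nu-\nu_*|\le\delta/2$, the number $\pi/|\beta|$ ranges over an interval of length of order $k^r$. For large $k$ this interval contains some $[n,n+1]$ with $n$ an integer.

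Choose $|\beta|/\pi$ to be an infinite continued fraction $[0;n,n_2,n_3,\dots]$ with all $n_j\le\Lambda$, where $\Lambda\geq2$. For $l\ge n$, the standard bound for convergents gives
$$\operatorname{dist}(l\beta/\pi,\mathbb Z)\ge\frac{1}{(\Lambda+2)\,l}.$$
For $1/|\beta|\le l<n$ the distance is at least $|\beta|/\pi\ge1/(\pi l)$, so the same bound holds. Hence (6) is satisfied when $(\Lambda+2)|\beta|\le2\delta$ and $h\le\delta/2$. Already $\Lambda=2$ gives uncountably many $\beta$.

In fact $\Lambda$ may grow like $k^r$. By Jarník's theorem [19], the Hausdorff dimension of the set of continued fractions with partial quotients at most $\Lambda$ tends to $1$ as $\Lambda\to\infty$. The dimension of the set of admissible $\beta$ therefore tends to $1$ as $k\to\infty$.

**Corollary.** *The static compacton is not asymptotically stable, even under odd perturbations. Every $H^1\times L^2$ neighbourhood of $(\phi_K,0)$ contains data of a global solution of (1) which does not approach the family of translated and boosted static kinks, even locally in space.*

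*Proof.* By Lemma 2 and the Theorem, the neighbourhood contains the data of a wobbling solution. Suppose this solution approached the family. By periodicity, its state at each fixed time would be a local limit of boosted kinks, so that $\phi_\tau=-w\phi_\xi$ for some constant $w$. Since $\phi_\tau$ is odd and $\phi_\xi$ is even, $\phi_\tau=0$. This holds at every time, which contradicts property 3. ∎

## 3 The equations for the moving edge

It suffices to solve $\phi_{\xi\xi}-\phi_{\tau\tau}=V'(\phi)$ for $0\le\xi\le b(\tau)$, with $\phi=0$ at $\xi=0$, and with $\phi=\phi_0$ and $\nabla\phi=0$ at the edge. Put
$$\varepsilon=h^r,\qquad \mu=h^{r+1},\qquad\text{so that}\quad \beta=\nu\varepsilon,\quad \xi_0/h=k\pi+\beta .$$

### 3.1 Coordinates and ansatz

The unknown is $u=(Y,p,c,\lambda)$, where $Y$ and $p$ are odd $2\pi$-periodic functions and $c,\lambda$ are numbers. Let
$$\rho=1+p',\qquad \kappa=1+\mu\lambda/\xi_0,\qquad z_\pm=\theta\pm X/h .$$
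For $0\le X\le\xi_0$ we introduce conformal coordinates $(\theta,X)$ by
$$\tau\pm\xi=\kappa h\,\big(z_\pm+p(z_\pm)\big).\tag{7}$$
The line $X=0$ is the centre of the kink, and $X=\xi_0$ will be its edge. Writing $\partial_\pm=\frac12(\partial_\theta\pm h\partial_X)$, we have
$$\partial_\tau\pm\partial_\xi=\frac{2\partial_\pm}{\kappa h\rho(z_\pm)}.$$
The field equation becomes
$$\Box\phi=JV'(\phi),\qquad \Box=\partial_X^2-h^{-2}\partial_\theta^2=-4h^{-2}\partial_+\partial_-,\qquad J=\kappa^2\rho(z_+)\rho(z_-).\tag{8}$$

For an odd function $Z$, define periodic functions $Z_j$ by
$$Z_0=Z,\qquad Z_{j+1}'=\rho Z_j,\qquad \langle\rho Z_{j+1}\rangle=0 .$$
They are alternately odd and even.

Let $\Psi$ solve $\Psi''=q\Psi$ with $\Psi(0)=0$ and $\Psi(\xi_0)=1$. This normalization is possible. Indeed, $\Phi'$ solves the same equation, so the Wronskian gives $F\Psi(\xi_0)=\Phi'(0)\Psi'(0)$.

With $\xi=\xi(\theta,X)$ given by (7), put
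$$\chi[Z,c]=\frac{Fh\mu}{2}\sum_{j=0}^{r+1}(\kappa h)^jA_j(\xi)\big[Z_j(z_+)-(-1)^jZ_j(z_-)\big]+F\mu^2c\,\Psi(\xi).\tag{9}$$
This function is even in $\theta$ and vanishes at $X=0$. The terms $(\kappa h)^jZ_j(z_\pm)$ are successive primitives of $Z(z_\pm)$ with respect to $\tau\pm\xi$. The recursion (2) therefore gives
$$(\Box-Jq(\xi))\chi[Z,c]=J\,G[Z],$$
$$G[Z]=\frac{Fh\mu}{2}(\kappa h)^{r+1}(A_{r+1}''-qA_{r+1})(\xi)\,\big[Z_{r+1}(z_+)-Z_{r+1}(z_-)\big].\tag{10}$$

We define $\phi$ as the solution of (8) of the form
$$\phi=\Phi(\xi)+\chi[Y,c]+R,\qquad R=R_X=0\ \text{ at }X=0 .\tag{11}$$
Thus $X$ plays the role of the evolution variable.

The value of a function $f(\theta,X)$ *at the edge* will mean the function $\theta\mapsto f(\theta+k\pi,\xi_0)$. There $z_\pm\equiv\theta\pm\beta$ modulo $2\pi$. The equations to be solved are $E(u)=(E_1,E_2)=0$, where
$$E_1=\frac{\phi-\phi_0}{F\mu^2},\qquad E_2=\frac{\phi_X}{F\mu}\qquad\text{at the edge}.\tag{12}$$
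Both are even functions of $\theta$. We also use the operators
$$Sf=\frac{f(\theta+\beta)-f(\theta-\beta)}{2\varepsilon},\qquad Mf=\frac{f(\theta+\beta)+f(\theta-\beta)}{2}.$$
At the edge,
$$\xi=\xi_0+\mu(\lambda+\kappa Sp),\qquad \xi_X=\kappa M\rho,\qquad J=J_0:=\kappa^2\rho(\theta+\beta)\rho(\theta-\beta).\tag{13}$$

### 3.2 The high-frequency limit

We shall show that $E$ is close to the map $E^0$ given by
$$E^0_1=\nu_*Y'+aY_r+c-\tfrac12\sigma^2,\qquad E^0_2=Y'-\rho\sigma,\qquad \sigma=\lambda+\nu_*p' .\tag{14}$$

The profile provides a zero $u_*$ of $E^0$. Solve
$$\frac{dy}{d\theta}=\frac{v+\Sigma(y)}{\nu_*},\qquad y(0)=0 .$$
By (4), $y(\theta+2\pi)=y(\theta)+2\pi$. Put
$$p_*=y-\theta,\qquad Y_*=(\partial^{-1}\Sigma)(y),\qquad c_*=-\tfrac12\langle\Sigma^2\rangle,\qquad \lambda_*=\nu_*-v .$$
Then
$$\nu_*\rho_*=v+\Sigma(y),\qquad \sigma_*=\Sigma(y),\qquad (Y_*)_r=(\partial^{-r-1}\Sigma)(y).$$
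Consequently $E_2^0(u_*)=0$, and $E^0_1(u_*)=0$ is Eq. (3).

For $f=\sum f_le^{il\theta}$, let
$$\|f\|_{m,s}=\sum_l|f_l|\,(1+|l|)^me^{s|l|}.$$
For $m\geq0$ these norms define complex Banach algebras $\mathcal A^m_s$, in which shifts are isometries. For $0<\Delta\le s\le1$,
$$\|f\|_{m+n,\,s-\Delta}\le C_n\Delta^{-n}\|f\|_{m,s}.\tag{15}$$
The norm $\|u\|_{3,s}$ is the sum of the norms of $Y$ and $p$ and of $|c|+|\lambda|$.

Fix $s_0\in(0,1]$ so small that $Y_*$, $p_*$ and $1/\rho_*$ belong to $\mathcal A^3_{s_0}$. Fix $\delta_0>0$ so small that $1/\rho$ is bounded in $\mathcal A^2_s$ on the ball $\|u-u_*\|_{3,s}<2\delta_0$, uniformly for $0\le s\le s_0$.

From now on, $h$ is small and $|\nu-\nu_*|\le|\nu_*|/2$. Constants are independent of $k$, $\beta$, $\delta$, $s\in[0,s_0]$, and $u$ in this ball. We omit $s$ when it does not change.

**Lemma 3.** *The map $E$ is holomorphic from this ball to $\mathcal A^1_s\times\mathcal A^1_s$, and*
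$$\|E(u)-E^0(u)\|_1\le Cd,\qquad \sup_X\big(\|R\|_2+\|R_X\|_1\big)\le Ch\mu^2 .\tag{16}$$

*Proof.* We have $\|\xi-X\|_3\le Ch$. All analytic functions of $\xi$ that occur are therefore defined by their Taylor series at $X$, and are bounded in $\mathcal A^3$. The same applies to functions of $\phi$ near $\Phi(X)$.

The problem $\Box R=H$ with zero data has the solution
$$R_l(X)=\int_0^X\frac hl\sin\frac{l(X-X')}{h}\,H_l(X')\,dX',$$
with kernel $X-X'$ for $l=0$. It gains one derivative, uniformly in $h\le1$. Gronwall's inequality extends this to any potential $U$ bounded in $\mathcal A^m$. Thus the solution of $(\Box-U)R=H$ with zero data satisfies
$$\sup_X\big(\|R\|_{m+1}+\|R_X\|_m\big)\le C\sup_X\|H\|_m,\qquad m=0,1 .\tag{17}$$

With $\chi=\chi[Y,c]$, the equation for the remainder in (11) is
$$(\Box-Jq)R=J\big[V'(\Phi+\chi+R)-V'(\Phi)-q(\chi+R)\big]-JG[Y].$$
Here $\|\chi\|_1\le Ch\mu$ and $\|G[Y]\|_1\le Ch\mu^2$, and the bracket is quadratic in $\chi+R$. By (17), this equation defines a contraction on a ball of radius $Ch\mu^2$, with Lipschitz constant $O(h\mu)$. This gives $R$, its bound, and its holomorphic dependence on $u$.

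Next we evaluate (9) at the edge, for an arbitrary odd $Z$:
$$\frac{\chi[Z,c]}{F\mu^2}=SZ+\sum_{j\ge2\text{ even}}(\kappa h)^jA_j(\xi)\,SZ_j+\sum_{j\text{ odd}}\frac{(\kappa h)^j}{\varepsilon}A_j(\xi)\,MZ_j+c\,\Psi(\xi).$$
The terms are estimated as follows.

- We have $\|Z_1\|_1\le C\|Z\|_0$, and $\|Z_j\|_2\le C\|Z\|_0$ for $j\ge2$.
- We have $\|Sf\|_m\le C\|f\|_{m+1}$, so the even terms with $j\ge2$ are $O(h^2)\|Z\|_0$ in $\mathcal A^1$.
- By (13), $\xi-\xi_0=O(\mu)$ in $\mathcal A^2$. Hence $A_r(\xi)=a+O(\mu)$ and $\Psi(\xi)=1+O(\mu)$.
- If $r=3$, then $A_1(\xi)=O(\mu)$, so the term $j=1$ has a coefficient of size $O(h^2)$.

It follows that, at the edge,
$$\Big\|\frac{\chi[Z,c]}{F\mu^2}-SZ-aMZ_r-c\Big\|_1\le Ch(\|Z\|_0+|c|).\tag{18}$$
Differentiating (9) with respect to $X$ and using $Z_j'=\rho Z_{j-1}$, we also obtain, at the edge,
$$\Big\|\frac{\partial_X\chi[Z,c]}{F\mu}-MZ'\Big\|_m\le Ch(\|Z\|_m+|c|),\qquad m=0,1 .\tag{19}$$

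The symbols of $S$ and $M$ give
$$\|Sf-\nu_*f'\|_1\le Cd\|f\|_3,\qquad \|Mf-f\|_1\le C\varepsilon\|f\|_2 .$$
By (13), we therefore have in $\mathcal A^1$ at the edge
$$\frac{\Phi(\xi)-\phi_0}{F\mu^2}=-\tfrac12\sigma^2+O(d),\qquad \frac{\Phi'(\xi)\,\xi_X}{F\mu}=-\rho\sigma+O(d).$$
Adding (18) and (19) with $Z=Y$, and the contribution of $R$, proves (16). ∎

On the smaller ball $\|u-u_*\|_3\le\delta_0$, Cauchy's estimates now give
$$\|D^2E\|\le C,\qquad \|\partial_\lambda E+(\sigma,\rho)\|_1\le Cd .\tag{20}$$

## 4 The exact solution

### 4.1 The linearized equations

We write a variation of $u$ in the form
$$\dot u=(gY'+Z,\ \rho g,\ \dot c,\ \dot\lambda),\tag{21}$$
with $g$ and $Z$ odd. The function $g$ describes a reparametrization of the coordinates $z_\pm$, and $Z$ is the good unknown. Put
$$x=(Z,\dot c,\dot\lambda),\qquad |x|=\|Z\|_0+|\dot c|+|\dot\lambda| .$$
Let $(T_1x,T_2x)$ be the derivative of $E$ in the direction $(Z,0,\dot c,\dot\lambda)$.

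**Lemma 4.** *Let $\|u-u_*\|_{3,s}\le\delta_0$. The operators $T_1,T_2$ extend to $Z\in\mathcal A^0_s$, and*
$$\|T_1x-(SZ+aMZ_r+\dot c-\sigma\dot\lambda)\|_1+\|T_2x-(MZ'-\rho\dot\lambda)\|_0\le Cd\,|x| .\tag{22}$$
*In any narrower strip,*
$$DE(u)\dot u=(T_1x,\ T_2x-J_0Sg)+(Q_1,Q_2),\tag{23}$$
*where*
$$Q_1=(Mg)E_1'+(Sg)E_2,$$
$$Q_2=\big((Mg)E_2\big)'+\varepsilon^2\big((Sg)E_1'\big)'+J_0(Sg)\,\frac{V'(\phi_0+F\mu^2E_1)+F}{F}.$$

*Proof.* The variation of $\phi$ in the direction $(Z,0,\dot c,0)$ is $\chi[Z,\dot c]+\tilde R$. Here $\tilde R$ has zero data and satisfies
$$(\Box-JV''(\phi))\tilde R=J\,(V''(\phi)-q)\,\chi[Z,\dot c]-JG[Z].$$
Since $V''(\phi)-q=O(h\mu)$, the right-hand side has $\mathcal A^0$ norm at most $Ch\mu^2|x|$. By (17),
$$\|\tilde R\|_1+\|\tilde R_X\|_0\le Ch\mu^2|x| .$$
Together with (18), (19) and (20), this proves (22).

Now consider the direction $(gY',\rho g,0,0)$, and put
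$$\mathcal X=g(z_+)\partial_++g(z_-)\partial_- .$$
We have $\dot\rho=(\rho g)'$ and $\dot\xi=\mathcal X\xi$. We also have $\dot Y_j=gY_j'$. This follows by induction on $j$, because $gY_j'$ satisfies the varied equation and the varied normalization of $Y_j$. Hence the variation of $\Phi(\xi)+\chi[Y,c]$ equals $\mathcal X$ applied to this function.

Furthermore, $\dot J=\mathcal XJ+(g'(z_+)+g'(z_-))J$. Applying $\mathcal X$ to (8) therefore gives
$$\Box(\mathcal X\phi)=JV''(\phi)\,\mathcal X\phi+\dot J\,V'(\phi).$$
At $X=0$ the field $\mathcal X$ is tangent to that line, so $\mathcal XR$ has zero Cauchy data. By uniqueness, $\dot\phi=\mathcal X\phi$.

At the edge this gives
$$\dot\phi=(Mg)\phi_\theta+\mu(Sg)\phi_X,$$
$$\dot\phi_X=\frac{\varepsilon}{h}(Sg')\phi_\theta+(Mg)\phi_{\theta X}+(Mg')\phi_X+\mu(Sg)\phi_{XX}.$$
Substituting (12) and $\phi_{XX}=F\varepsilon^2E_1''+J_0V'(\phi_0+F\mu^2E_1)$ yields (23). ∎

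The terms $Q_1,Q_2$ vanish when $E=0$. For Newton's method it is therefore enough to invert the remaining part of (23).

**Lemma 5.** *There are $\delta_1\in(0,\delta_0)$ and $\delta>0$ with the following property. Suppose that (6) holds and that $\|u-u_*\|_{3,s}\le\delta_1$. For any even $e=(e_1,e_2)\in\mathcal A^1_s\times\mathcal A^1_s$, the equations*
$$T_1x=e_1,\qquad T_2x-J_0Sg=e_2\tag{24}$$
*have a solution such that, for a fixed $N$ and all $0<\Delta\le s$,*
$$\|g\|_{3,s-\Delta}+\|\dot u\|_{3,s-\Delta}\le C\Delta^{-N}\|e\|_{1,s}.\tag{25}$$
*If $u$ and $e$ are real, so is the solution.*

*Proof.* We first estimate the small divisors. The symbol of $S$ is $i\sin(l\beta)/\varepsilon$, and we compare its inverse with that of $\nu\partial$. The quantity
$$\frac1{1+|l|}\Big|\frac{\varepsilon}{\sin l\beta}-\frac1{\nu l}\Big|$$
is at most $\varepsilon|\beta|$ for $0<|l\beta|<1$. By (6), it is at most $(\delta+\beta^2)/|\nu|$ for $|l\beta|\ge1$. Consequently
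$$\big\|\big(S^{-1}-(\nu_*\partial)^{-1}\big)\Pi f\big\|_0\le C\delta\,\|f\|_1 .\tag{26}$$
Thus $S^{-1}$ loses at most one derivative. The error term of $T_1$ in (22) gains exactly this derivative.

The second equation in (24) can be solved for $g$ if and only if $\langle(T_2x-e_2)/J_0\rangle=0$. We must therefore invert the operator
$$Bx=\big(S^{-1}\Pi T_1x,\ \langle T_1x\rangle,\ \langle T_2x/J_0\rangle\big)$$
on the space of triples $x$ with the norm $|x|$. We compare it with
$$B_*x=\Big(Z+(\nu_*\partial)^{-1}\Pi(aZ_r-\sigma_*\dot\lambda),\ \ \dot c+\langle aZ_r-\sigma_*\dot\lambda\rangle,\ \ \big\langle\rho_*^{-2}(Z'-\rho_*\dot\lambda)\big\rangle\Big),$$
in which $Z_r$ is computed with $\rho_*$. In the last components of $B$ and $B_*$, the derivative is moved off $Z$ by integration by parts.

We have
$$\|\partial^{-1}\Pi(M-1)f\|_0\le|\beta|\,\|f\|_0,\qquad \|M(1/J_0)-\rho^{-2}\|_1\le C\varepsilon .$$
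These bounds, together with (22) and (26), give the operator norm estimate
$$\|B-B_*\|\le C\big(\delta+\|u-u_*\|_{3,s}\big).\tag{27}$$

We next show that $B_*$ is invertible. It has the form $I+K$, where $K$ maps $\mathcal A^0_s\times\mathbb C^2$ boundedly into $\mathcal A^1_s\times\mathbb C^2$. Hence $K$ is compact, and it suffices to prove injectivity.

Suppose that $B_*x=0$. Then
$$\nu_*Z'+aZ_r+\dot c-\sigma_*\dot\lambda=0,\qquad \big\langle\rho_*^{-2}(Z'-\rho_*\dot\lambda)\big\rangle=0 .$$
The first equation shows that $Z$ is smooth. Pass to the variable $y=\theta+p_*(\theta)$, and put $\zeta=dZ/dy$ and $\dot v=-\dot\lambda$. Since
$$\nu_*Z'=(v+\Sigma)\zeta,\qquad Z_r=\partial_y^{-r-1}\zeta,\qquad d\theta=dy/\rho_*,$$
we obtain (5). Nondegeneracy gives $\zeta=0$ and $\dot\lambda=0$. As $Z$ is odd, $Z=0$, and then $\dot c=0$.

The bound on $B_*^{-1}$ is uniform in $s$. To see this, write $|x|_s$ for the norm with strip width $s$, and split the Fourier series of $Kx$ at $|l|=n$:
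$$|x|_s\le|B_*x|_s+Cn^{-1}|x|_s+Ce^{ns_0}|x|_0 .$$
Choose $n$ large, and use $|x|_0\le C|B_*x|_0\le C|B_*x|_s$.

By (27), $B$ has a uniformly bounded inverse when $\delta$ and $\delta_1$ are small. Define
$$x=B^{-1}\big(S^{-1}\Pi e_1,\ \langle e_1\rangle,\ \langle e_2/J_0\rangle\big),\qquad g=S^{-1}\frac{T_2x-e_2}{J_0}.$$
Then (24) holds, $g$ is odd, and $|x|\le C\|e\|_1$. The formulas for $g$ and $\dot u$ lose a fixed number of derivatives, uniformly in $h$ and $\beta$. Thus (15) gives (25). All the operations preserve real functions. ∎

### 4.2 Convergence

Put $s_n=s_0(\frac12+2^{-n-1})$, $\Delta_n=s_n-s_{n+1}$ and $u_0=u_*$. Given $u_n$, apply Lemma 5 with $s=s_n$ and $e=-E(u_n)$, and set $u_{n+1}=u_n+\dot u_n$. Write $m_n=\|E(u_n)\|_{1,s_n}$. By Lemma 3, $m_0\le Cd$.

By (23), $E(u_{n+1})$ is the sum of $Q$ and the second-order Taylor remainder. The first is controlled by (15) and (25), the second by (20) and (25). As long as the iterates stay in the ball of radius $\delta_1$, there is therefore a fixed $C_1>1$ such that
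$$\|\dot u_n\|_{3,s_{n+1}}\le C_1^{\,n+1}m_n,\qquad m_{n+1}\le C_1^{\,n+1}m_n^2 .$$
The second inequality implies
$$C_1^{\,n+2}m_n\le(C_1^2m_0)^{2^n}.$$
For small $\delta$, the corrections consequently have total norm at most $Cd<\delta_1$. By induction the iterates never leave the ball. They converge to a real $u$ with
$$E(u)=0,\qquad \|u-u_*\|_{3,s_0/2}\le Cd .\tag{28}$$

### 4.3 Return to the original variables

By (28), $\rho>0$. Hence (7) maps $\mathbb R\times[0,\xi_0]$ diffeomorphically onto a region $0\le\xi\le b(\tau)$ with a timelike analytic edge. The field has period $2\pi/\omega$, where $\omega=1/(\kappa h)$. This gives
$$\omega\xi_0=k\pi+\varepsilon(\nu-\lambda)+O(\varepsilon\mu)=k\pi+\varepsilon(v+O(d)).$$

At the edge,
$$\omega\tau=k\pi+\theta+Mp,\qquad b=\xi_0+\mu(\lambda+\kappa Sp).$$
Together with (28), this proves the formula for $b$ in property 3. The first harmonic of $b$ is nonzero for small $\delta$, so $2\pi/\omega$ is the least period.

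The equations $E=0$ say that $\phi=\phi_0$ and $\phi_X=0$ along the edge. Hence the whole gradient vanishes there.

It remains to check the constraint $|\phi|\le\phi_0$. By (9), (16) and the equation for $R$, the function $\phi-\Phi(\xi)$ is $O(h\mu)$. Its first derivatives in $(\tau,\xi)$ are $O(\mu)$, and its second derivatives are $O(\varepsilon)$.

In a fixed neighbourhood of $\xi_0$ we therefore have $\phi_{\xi\xi}\le-F/2$. Since $\phi_\xi=0$ at the edge, $\phi_\xi>0$ on the inner side of the edge in this neighbourhood. On the rest of the interval, $\Phi'$ has a positive lower bound, so again $\phi_\xi>0$. Thus $0<\phi<\phi_0$ for $0<\xi<b(\tau)$.

Extend $\phi$ by $\phi_0$ to $\xi>b(\tau)$, and then as an odd function of $\xi$. The extension is $C^2$ across $\xi=0$, because there $\phi_{\xi\xi}=\phi_{\tau\tau}+V'(0)=0$. It is $C^{1,1}$ across the edges and solves (1). Between $\xi_0$ and $b(\tau)$, both $\phi$ and $\phi_K$ differ from $\phi_0$ by $O(\mu^2)$ and have gradients $O(\mu)$. This completes the proof of property 3.

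Finally, consider a light ray which leaves the centre at $\theta$ and is reflected at the edge. It returns to the centre at $\theta+2(k\pi+\beta)$. Its mean return time, divided by the least period, equals $k+\beta/\pi$. So the solution determines $k$ and $\beta$, and the Theorem is proved. ∎

## 5 The mechanical system with the wobbling compacton

The continuum limit of the chain of pendulums in [3] has $V=\cos\phi-1$. The rods are placed at the angles $\pm\phi_0$, where $0<\phi_0<\pi$. Then $F=\sin\phi_0$ and $q=-\cos\Phi$.

Let $\mathrm K$ and $\mathrm E$ be the complete elliptic integrals of modulus $\sin(\phi_0/2)$. We have $\sin(\Phi/2)=\sin(\phi_0/2)\operatorname{sn}\xi$, and hence
$$\xi_0=\mathrm K,\qquad q=1-2\operatorname{dn}^2\xi,\qquad A_1(\xi_0)=\tfrac12\mathrm K-\mathrm E .$$
The last expression increases from $-\pi/4$ to $+\infty$, so it vanishes at exactly one angle. At that angle $r=3$, and at all other angles $r=1$. The Theorem applies in both cases. For the profiles of Lemma 2, the edge oscillates with amplitude close to
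$$|\nu_0|\,\eta\,\Big(\frac{\xi_0}{k\pi}\Big)^{r+1}.$$

In these motions the pendulums outside the kink lie on the rods, which exert the bounded torque $\mp\sin\phi_0$ needed to hold them. The pendulums near the edges periodically leave the rods and return to them, always with zero velocity. The solutions therefore do not depend on any law of impact.

They also exist on the finite wire of [3], whose ends are held upright and whose length exceeds $4\xi_0$. One places a static half-kink at each end. For large $k$, the wobbling kink in the middle never touches them. These statements concern the continuum equation, not the discrete chain.

For small angles the potential reduces, after rescaling, to $V=\frac12(1-\phi^2)$ with $\phi_0=1$. Between neighbouring ground states this is the non-analytic potential studied in [8, 9], up to a shift of the field. Here $\xi_0=\pi/2$, $r=1$ and $a=-\pi/4$, so these models also possess exact non-radiating excited kinks.

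## 6 Remarks

1. Lorentz boosts give moving wobbling compactons. Alternating kinks and antikinks with disjoint supports can be combined into exact trains, in which each member has its own $k$, $\beta$ and phase. In higher dimensions, a boost along the planar wall gives a domain wall of finite thickness carrying travelling ripples.

2. The Theorem does not conflict with the radiation observed in [9]. Our solutions have specially chosen initial data, and the admissible $\beta$ form a set of Lebesgue measure zero. We make no claim about their stability or about generic perturbations.

3. The construction requires large $k$. Whether the lowest internal mode also continues to exact periodic solutions is left open, as is the case of asymmetric potentials.
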